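\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\dtv}{\mathrm{d}_\mathrm{TV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of strong spatial mixing with five colours for the kagome lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jalsenius proved that proper 5-colourings of the kagome lattice have strong
spatial mixing, for all regions and all boundary colourings. His proof needs a
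computer to solve several thousand extremal problems and a linear program. We
give a short proof by hand. We regard the colourings as edge colourings of the
hexagonal lattice, and bound the covariance between a distant event and the set
of colours left unused at a vertex. This covariance satisfies a recursion that
contracts, with only two cases to check. The resulting bound has a better rate
of decay and does not grow with the size of the set that is observed.
\end{abstract}

\section{Introduction}

A uniformly random proper colouring of a lattice is the anti-ferromagnetic Potts
model at zero temperature. The model has \emph{strong spatial mixing} if the
influence of a boundary vertex dies out exponentially fast, whatever the shape
of the region and the colours on the rest of the boundary. For five colours on
the \emph{kagome lattice} this is the main theorem of Jalsenius~\cite{J}, who
proved it with extensive computer assistance. Here we give an elementary and
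self-contained proof. Section~\ref{sec:definitions} fixes the terminology, and
Section~\ref{sec:results} contains the statement and an account of earlier work.

\subsection{Definitions and background}
\label{sec:definitions}

The kagome lattice is the line graph of the hexagonal lattice. That is, its
vertices are the edges of the hexagonal lattice, and two of them are adjacent
when they have a common endpoint. A \emph{region} $R$ is a finite non-empty set
of vertices of the kagome lattice. Its \emph{boundary} $\partial R$ consists of
the vertices outside $R$ that have a neighbour in $R$.

Throughout, $Q=\{1,\dots,5\}$ is the set of colours. A \emph{boundary colouring}
is any function $\calB\colon\partial R\to Q\cup\{0\}$. It need not be proper,
and the value $0$ imposes no constraint. We write $\pi_\calB$ for the uniform
distribution on the proper colourings $\sigma\colon R\to Q$ with
$\sigma(u)\neq\calB(v)$ whenever $u\in R$ is adjacent to $v\in\partial R$. Its
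marginal on $R'\subseteq R$ is $\pi_{\calB,R'}$. For $w\in\partial R$, let
$d(w,R')$ be the length of a shortest path from $w$ to $R'$ that has all its
vertices except $w$ in $R$, or $\infty$ if there is no such path. The total
variation distance $\dtv$ between two distributions is the largest difference
between the probabilities they give to an event. We use the same definition of
strong spatial mixing as~\cite{J}, where it is adapted from~\cite{GMP}.

\begin{definition}[Strong spatial mixing]
\label{def:ssm}
The colourings have \emph{strong spatial mixing} if the following holds for some
$C>0$ and $\varepsilon\in(0,1)$. Whenever $R'\subseteq R$ are regions, and
$\calB,\calB'$ are boundary colourings of $R$ that differ only at one vertex
$w$, where both are non-zero,
\[
\dtv(\pi_{\calB,R'},\pi_{\calB',R'})\leq C\,|R'|\,(1-\varepsilon)^{d(w,R')}.
\]
\end{definition}

This property implies uniqueness of the infinite-volume Gibbs distribution, and
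it is closely tied to rapid mixing of local Markov chains; see~\cite{DSVW}.

\section{The results and related work}
\label{sec:results}

\begin{theorem}
\label{thm:ssm}
Proper 5-colourings of the kagome lattice have strong spatial mixing. More
precisely, for all $R,R',\calB,\calB'$ and $w$ as in Definition~\ref{def:ssm},
\[
\dtv(\pi_{\calB,R'},\pi_{\calB',R'})\leq 13\left(1-\tfrac{1}{480}\right)^{d(w,R')}.
\]
\end{theorem}

The first sentence is Theorem~4 of~\cite{J}, which is proved there with
$\varepsilon=1/1000$ and with the factor $|R'|$. All we use about the hexagonal
lattice is that it has maximum degree three and no triangles. In
Section~\ref{sec:rapid} we also recover the coupling estimate from which the
rapid mixing results of~\cite{J} are derived.

Salas and Sokal~\cite{SS} treated six or more colours on the kagome lattice,
using a computer. For five colours, Jalsenius refined the recursive coupling of
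Goldberg, Martin and Paterson~\cite{GMP}. He computed 9440 extremal
probabilities on 4720 local regions, which took about two days, and used them as
the coefficients of a linear program. We know of no earlier proof that avoids a
computer. Recent general results need more colours. Chen, Wang, Zhang and
Zhang~\cite{CWZZ} proved coupling independence for edge colourings of graphs of
maximum degree $\Delta$ with at least $3\Delta$ colours, and Haqi~\cite{H}
proved rapid mixing on line graphs of maximum degree $D$ with at least $D+5$
colours. Both thresholds equal nine for the kagome lattice. Platnick and
Randall~\cite{PR} proved rapid mixing with five colours on rectangles of the
square lattice, by means of a computer-checked estimate.

Several ideas in our proof come from earlier work. As in~\cite{GMP,J}, we bound
a worst-case influence over all regions by a recursion on the distance. Deleting
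a vertex and then conditioning on its neighbours in turn, by shortening their
lists, is the method of Gamarnik and Katz~\cite{GK}; Lu, Yang, Zhang and
Zhu~\cite{LYZZ} used such a recursion for 4-colourings of cubic graphs. The
closest work in spirit is~\cite{CWZZ}. Its recursion on trees treats all edges
at a vertex together, in terms of the probabilities that colours are unused at
the neighbouring vertices, and its marginal bounds include the main case of our
Lemma~\ref{lem:marginal}. What we add is the covariance $\Gamma_r$ of
Definition~\ref{def:gamma}, and the proof that it contracts with five colours,
on graphs with cycles as well as on trees.

\section{The framework}
\label{sec:framework}

From now on we colour edges. A coloured boundary edge just forbids its colour at
its two endpoints, which suggests the following definition.

\begin{definition}[Instance]
An \emph{instance} $X$ consists of a finite simple triangle-free graph $H$ and,
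for each vertex $t$, a \emph{palette} $S_t\subseteq Q$ with $|S_t|\geq\deg t+2$.
A \emph{colouring} of $X$ is a proper edge colouring of $H$ in which every edge
$tu$ has a colour in $S_t\cap S_u$. A colour is \emph{free} at $t$ if it lies in
$S_t$ and no edge at $t$ has it. The vertex $t$ is \emph{open} if
$|S_t|\geq\deg t+3$.
\end{definition}

Every instance has a colouring, which can be found greedily: as long as an edge
is uncoloured, each of its endpoints has at least three free colours, and two
such subsets of $Q$ intersect. We write $\E_X$ and $\Cov_X$ for expectation and
covariance under the uniform distribution on colourings of $X$.

An open vertex $t$ has degree at most two, and if its degree is two then
$S_t=Q$. Its \emph{availability vector} is the random vector
$A^t\in\mathbb{R}^Q$ given by
\[
A^t_c=\frac{3}{|S_t|-\deg t}\;\one[c\text{ is free at }t].
\]
The factor in front does not depend on the colouring. It is chosen so that
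\emph{the entries of $A^t$ lie in $[0,1]$ and sum to $3$}.

We use two operations on instances. Deleting a vertex $t$ and its edges gives an
instance $X-t$, in which every former neighbour of $t$ is open. If $t$ is open
and $c\in S_t$, then deleting $c$ from $S_t$ gives an instance $X[t,c]$. Its
colourings are the colourings of $X$ in which $c$ is free at $t$, so for every
function $Y$ of the colouring,
\begin{equation}
\label{eq:condition}
\E_X[A^t_c\,Y]=\E_X[A^t_c]\;\E_{X[t,c]}[Y].
\end{equation}

\begin{lemma}
\label{lem:marginal}
Suppose $t$ is open and $c\in S_t$. Conditional on the colours of all edges not
at $t$, the expectation of $A^t_c$ is at least $1/3$.
\end{lemma}

\begin{proof}
If $\deg t=0$ then $A^t_c\geq3/5$. Otherwise, the conditioning leaves each edge
$tu$ at least three colours that are permitted at $u$. If $\deg t=1$, at least
two of them are in $S_t$, so the expectation is at least
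$\frac12\cdot\frac34>\frac13$. If $\deg t=2$, suppose the two edges have
$\ell\geq\ell'\geq2$ permitted colours other than $c$. They can be coloured in
at least $\ell'(\ell-1)\geq\ell$ ways that avoid $c$, and in at most
$\ell+\ell'\leq2\ell$ ways that use $c$.
\end{proof}

Call a function $F$ \emph{$r$-remote from $t$} if $F\colon Q^D\to[0,1]$, where
$D$ is a set of edges whose endpoints are all at distance at least $r$ from $t$
in $H$. If $r\geq1$, such a function is $(r-1)$-remote, in $X-t$, from each
former neighbour of $t$.

\begin{definition}
\label{def:gamma}
For an integer $r\geq0$, let $\Gamma_r$ be the supremum of
$|\Cov_X(g\cdot A^t,F)|$ over all instances $X$, open vertices $t$, vectors
$g\in[0,1]^Q$ and functions $F$ that are $r$-remote from $t$.
\end{definition}

Clearly $1\geq\Gamma_0\geq\Gamma_1\geq\cdots$. For $g\in\mathbb{R}^Q$ let
$\osc g=\max_c g_c-\min_c g_c$, and for $T\subseteq Q$ let
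$g(T)=\sum_{c\in T}g_c$. Adding a constant to every entry of $g$ changes
$g\cdot A^t$ by a constant. Hence, for $X$, $t$ and $F$ as in
Definition~\ref{def:gamma} and every $g\in\mathbb{R}^Q$,
\begin{equation}
\label{eq:osc}
|\Cov_X(g\cdot A^t,F)|\leq\Gamma_r\osc g.
\end{equation}

\section{Exponential decay of $\Gamma_r$}
\label{sec:decay}

We bound the covariance at $t$ by deleting $t$. When $t$ has at most one
neighbour, this gains a factor of two.

\begin{lemma}
\label{lem:one}
Suppose $t$ is open, $\deg t\leq1$, and $F$ is $r$-remote from $t$, where
$r\geq1$. Then $|\Cov_X(g\cdot A^t,F)|\leq\frac12\Gamma_{r-1}\osc g$ for every
$g\in\mathbb{R}^Q$.
\end{lemma}

\begin{proof}
If $\deg t=0$ then $A^t$ is constant. Otherwise let $u$ be the neighbour of $t$,
and let $Y$ be the entry of $g$ at the colour of $tu$. Then
$g\cdot A^t=\frac{3}{|S_t|-1}(g(S_t)-Y)$ and $|S_t|\geq4$, so it suffices to
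bound $|\Cov_X(Y,F)|$.

Let $m=\E_X Y$. Put $k_a=g_a-m$ for $a\in S_t$, and $k_a=0$ otherwise. Since $m$
lies between the extreme entries of $g$, we have $\osc k\leq\osc g$. A colouring
of $X$ is a colouring of $X-t$ together with a colour $a\in S_t$ that is free at
$u$. Therefore
\[
\E_X[(Y-m)F]=\frac1Z\,\E_{X-t}[(k\cdot A^u)F],
\qquad\text{where } Z=\E_{X-t}[A^u(S_t)]\geq3-1=2.
\]
The case $F=1$ shows that $k\cdot A^u$ has mean zero. Thus
$\Cov_X(Y,F)=\Cov_{X-t}(k\cdot A^u,F)/Z$, and \eqref{eq:osc} completes the proof.
\end{proof}

When $t$ has two neighbours, we get one term from each. Roughly speaking, each
term has weight $3$, and their sum is divided by a normalising constant
$Z\geq6$, so a little more is needed. If a neighbour has small degree,
Lemma~\ref{lem:one} halves its term. If not, Lemma~\ref{lem:marginal} raises $Z$
to at least $20/3$.

\begin{lemma}
\label{lem:two}
Suppose $t$ is open, $\deg t=2$, and $F$ is $r$-remote from $t$, where $r\geq2$.
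Then $|\Cov_X(g\cdot A^t,F)|\leq\frac{239}{240}\Gamma_{r-2}$ for every
$g\in[0,1]^Q$.
\end{lemma}

\begin{proof}
The left-hand side is convex in $g$, so we may take $g$ to be the indicator
$\one_T$ of a set $T\subseteq Q$. Put $j=|T|$. Then $g\cdot A^t=j-N$, where $N$
is the number of edges at $t$ with a colour in $T$, and we must bound
$|\Cov_X(N,F)|$. Complementing $T$ replaces $N$ by $2-N$, so we may assume that
\[
m=\E_X N\leq1.
\]
We may also assume $T\neq\emptyset$. By Lemma~\ref{lem:marginal}, each colour
outside $T$ is used at $t$ with probability at most $2/3$, so
$2-m\leq\frac23(5-j)$. Hence
\begin{equation}
\label{eq:j}
1\leq j\leq3,\qquad\text{and}\qquad 1-m\leq\tfrac13\ \text{ if } j=3.
\end{equation}

Let $u$ and $v$ be the neighbours of $t$. Below, $\E$ and $\Cov$ without a
subscript refer to $X-t$. In that instance write $A=A^u$, $B=A^v$, $\alpha=\E A$
and $\beta=\E B$. We choose the names $u$ and $v$, and a number $\lambda$, as
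follows.
\begin{description}
\item[Case (i).] One of the two neighbours has degree at most one in $X-t$. Call
it $u$, and put $\lambda=0$.
\item[Case (ii).] Both have degree two in $X-t$. Name them so that
$\beta(T)\leq\alpha(T)$, and put $\lambda=1/3$.
\end{description}
In both cases every entry of $A$ has expectation at least $\lambda$, conditional
on the colours of the edges not at $u$. In Case~(ii) this is
Lemma~\ref{lem:marginal}, as $S_u=Q$. These colours determine $B$, because $H$
has no triangle and so $uv$ is not an edge.

\medskip\noindent\textbf{The recursion.}
A colouring of $X$ is a colouring of $X-t$ together with distinct colours $a$
and $b$, free at $u$ and $v$ respectively. So the distribution on colourings of
$X$ is obtained from that of $X-t$ by giving the pair $a\neq b$ the weight
$A_aB_b/Z$, where
\begin{equation}
\label{eq:Z}
Z=\E\sum_aA_a(3-B_a)=6+\E\sum_aA_a(1-B_a)\geq6+2\lambda .
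\end{equation}
For $b\in S_v$, let $\E_b$ and $\Cov_b$ refer to the instance $(X-t)[v,b]$, in
which $u$ is still open. Define $k^b\in\mathbb{R}^Q$ and $h_b\in\mathbb{R}$ by
\[
k^b_a=\one_T(a)+\one_T(b)-m\quad(a\neq b),\qquad k^b_b=0,\qquad
h_b=\E_b[k^b\cdot A].
\]
For $b\notin S_v$ we have $B_b=0$, and we let $h_b$ equal any one of the values
just defined. Using \eqref{eq:condition} twice,
\begin{align*}
Z\,\E_X[(N-m)F]
&=\sum_{b\in S_v}\E\bigl[B_b\,(k^b\cdot A)\,F\bigr]
 =\sum_{b\in S_v}\beta_b\bigl(\Cov_b(k^b\cdot A,F)+h_b\,\E_bF\bigr)\\
&=\sum_{b\in S_v}\beta_b\Cov_b(k^b\cdot A,F)+\E[(h\cdot B)F].
\end{align*}
The case $F=1$ shows that $h\cdot B$ has mean zero. Therefore
\begin{equation}
\label{eq:recursion}
Z\Cov_X(N,F)=\sum_{b\in S_v}\beta_b\Cov_b(k^b\cdot A,F)+\Cov(h\cdot B,F).
\end{equation}
It remains to bound the oscillations of the vectors $k^b$ and $h$.

\medskip\noindent\textbf{The vectors $k^b$.}
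The entries of $k^b$ lie in $[-m,1-m]$ if $b\notin T$, and in $[0,2-m]$ if
$b\in T$. So $\sum_b\beta_b\osc k^b\leq3+(1-m)\beta(T)$. Moreover,
\[
Zm=\sum_{c\in T}\E\bigl[A_c(3-B_c)+B_c(3-A_c)\bigr]\geq2\alpha(T)+2\beta(T).
\]
As $m(1-m)\leq1/4$, this gives $(1-m)(\alpha(T)+\beta(T))\leq Z/8$. Hence
\begin{equation}
\label{eq:k}
\sum_{b\in S_v}\beta_b\osc k^b\leq
\begin{cases}
3+Z/8&\text{in Case (i)},\\
3+Z/16&\text{in Case (ii)}.
\end{cases}
\end{equation}

\medskip\noindent\textbf{The vector $h$.}
Fix $b\in S_v$ and let $p=\E_bA$. The entries of $p$ lie in $[\lambda,1]$ and
sum to $3$. By the definition of $k^b$,
\[
h_b=
\begin{cases}
p(T\setminus\{b\})+(1-m)(3-p_b)&\text{if } b\in T,\\
(1-m)\,p(T)-m\,p\bigl(Q\setminus(T\cup\{b\})\bigr)&\text{if } b\notin T.
\end{cases}
\]
The first expression lies between $2(1-m)$ and $j-1+(1-m)(3-\lambda)$. The
second lies between $(1-m)\lambda j-m(4-j)$ and $(1-m)(3-\lambda)$. By
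\eqref{eq:j}, it follows that for every $b$,
\[
(1-m)\lambda j-m(4-j)\;\leq\;h_b\;\leq\;j-1+(1-m)(3-\lambda).
\]
Subtracting these bounds, and using \eqref{eq:j} again, we obtain
\begin{equation}
\label{eq:h}
\osc h\leq
\begin{cases}
3+(1-m)(j-1)\leq4&\text{in Case (i)},\\
3+\frac23(1-m)(j-2)\leq\frac{29}{9}&\text{in Case (ii)}.
\end{cases}
\end{equation}

\medskip\noindent\textbf{Conclusion.}
After $t$ is deleted, $F$ is $(r-1)$-remote from both $u$ and $v$. We bound each
covariance on the right of \eqref{eq:recursion} by \eqref{eq:osc}, except that
in Case~(i) we use Lemma~\ref{lem:one} for the covariances at $u$. By
\eqref{eq:Z}, \eqref{eq:k}, \eqref{eq:h} and $\Gamma_{r-1}\leq\Gamma_{r-2}$, we
find that $|\Cov_X(N,F)|$ is at most $\Gamma_{r-2}$ times
\begin{align*}
\frac12\Bigl(\frac3Z+\frac18\Bigr)+\frac4Z
&\leq\frac14+\frac1{16}+\frac23=\frac{47}{48}
&&\text{in Case (i), where } Z\geq6,\\
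\frac3Z+\frac1{16}+\frac{29}{9Z}
&\leq\frac{14}{15}+\frac1{16}=\frac{239}{240}
&&\text{in Case (ii), where } Z\geq\tfrac{20}{3}.
\end{align*}
Both numbers are at most $239/240$.
\end{proof}

Lemmas~\ref{lem:one} and~\ref{lem:two} cover all open vertices, so
$\Gamma_r\leq\frac{239}{240}\Gamma_{r-2}$ for $r\geq2$. Thus, for all $r\geq0$,
\begin{equation}
\label{eq:decay}
\Gamma_r\leq\left(\tfrac{239}{240}\right)^{\lfloor r/2\rfloor}.
\end{equation}

\section{Strong spatial mixing}
\label{sec:ssm}

\begin{theorem*}[\ref{thm:ssm}, restated]
For all $R,R',\calB,\calB'$ and $w$ as in Definition~\ref{def:ssm},
\[
\dtv(\pi_{\calB,R'},\pi_{\calB',R'})\leq 13\left(1-\tfrac{1}{480}\right)^{d(w,R')}.
\]
\end{theorem*}

\begin{proof}
First consider any instance $X$, an open vertex $t$, a colour $c\in S_t$ and a
function $F$ that is $r$-remote from $t$. By \eqref{eq:condition} and
Lemma~\ref{lem:marginal},
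\begin{equation}
\label{eq:delete}
\bigl|\E_{X[t,c]}F-\E_XF\bigr|=\frac{|\Cov_X(A^t_c,F)|}{\E_XA^t_c}\leq3\Gamma_r.
\end{equation}

Now regard $R$ and $\partial R$ as sets of edges of the hexagonal lattice, and
write $w=xy$. Let $H$ be the graph whose edge set is $R$ and whose vertices are
the endpoints of the edges in $R\cup\{w\}$. Obtain $S_t$ from $Q$ by removing
the colours that $\calB$ gives to the edges of $\partial R\setminus\{w\}$ at
$t$. At most $3-\deg t$ colours are removed, and at most $2-\deg t$ if
$t\in\{x,y\}$. So this defines an instance $X$ in which $x$ and $y$ are open.
Deleting $\calB(w)$ from $S_x$ and then from $S_y$, wherever it is present,
gives an instance whose uniform distribution is $\pi_\calB$. Deleting
$\calB'(w)$ instead gives $\pi_{\calB'}$.

Let $F$ be the indicator of an event determined by the colours on $R'$, and let
$d$ be an integer with $1\leq d\leq d(w,R')$. A path of length $\ell$ in $H$
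from $x$ or $y$ to an endpoint of an edge in $R'$ shows that
$d(w,R')\leq\ell+1$. Hence $F$ is $(d-1)$-remote from both $x$ and $y$. Applying
\eqref{eq:delete} to each of the at most four deletions, and then
\eqref{eq:decay}, we get
\[
\dtv(\pi_{\calB,R'},\pi_{\calB',R'})\leq12\,\Gamma_{d-1}
\leq12\left(\tfrac{239}{240}\right)^{d/2-1}
\leq13\left(1-\tfrac1{480}\right)^{d}.
\]
Take $d=d(w,R')$, or let $d\to\infty$ if this distance is infinite.
\end{proof}

\section{Rapid mixing}
\label{sec:rapid}

Jalsenius also showed that two Markov chains on 5-colourings are rapidly mixing:
the Glauber dynamics with a free boundary, and the heat-bath dynamics on edges
with any boundary~\cite[Theorems~5 and~6]{J}. He derived these results by hand,
using path coupling and comparison, and we do not repeat those arguments. The
computer enters them only through the following estimate, which we now deduce
from Theorem~\ref{thm:ssm} by a standard sequential coupling.

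\begin{corollary}
There is a constant $K$ such that, for all $R$, $\calB$ and $\calB'$ as in
Definition~\ref{def:ssm}, the distributions $\pi_\calB$ and $\pi_{\calB'}$ have
a coupling in which the expected number of disagreements is at most $K$.
\end{corollary}

\begin{proof}
For $r\geq1$ let $R_r=\{v\in R:d(w,\{v\})\geq r\}$, and let $\delta_r$ be the
total variation distance between the two marginals on $R_r$. By
Theorem~\ref{thm:ssm}, $\delta_r\leq13(479/480)^r$, and the vertices at infinite
distance from $w$ can be coloured identically in the two samples. Then colour
the layers $R_r\setminus R_{r+1}$ in order of decreasing $r$, each time coupling
the two conditional distributions optimally. Let $\xi$ range over the colourings
of $R_{r+1}$ that are possible under both distributions. The probability that
the first disagreement occurs in layer $r$ is at most
\[
\sum_\xi\pi_\calB(\xi)\,
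\dtv\bigl(\pi_{\calB,R_r}(\cdot\mid\xi),\pi_{\calB',R_r}(\cdot\mid\xi)\bigr)
\leq\delta_r+\delta_{r+1},
\]
by the triangle inequality. In that event all disagreements are among the
$O(r^2)$ vertices within distance $r$ of $w$. Since
$\sum_r r^2(479/480)^r$ converges, the corollary follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CWZZ}
Z.~Chen, Y.~Wang, C.~Zhang and Z.~Zhang.
Decay of correlation for edge colorings when $q>3\Delta$.
In \emph{ICALP 2025}, LIPIcs 334, 54:1--54:18. arXiv:2502.06586.

\bibitem{DSVW}
M.~Dyer, A.~Sinclair, E.~Vigoda and D.~Weitz.
Mixing in time and space for lattice spin systems: a combinatorial view.
\emph{Random Structures and Algorithms} 24 (2004), 461--479.

\bibitem{GK}
D.~Gamarnik and D.~Katz.
Correlation decay and deterministic FPTAS for counting list-colorings of a graph.
arXiv:math/0606143, 2006.

\bibitem{GMP}
L.~A.~Goldberg, R.~Martin and M.~Paterson.
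Strong spatial mixing with fewer colors for lattice graphs.
\emph{SIAM Journal on Computing} 35 (2005), 486--517.

\bibitem{H}
A.~Haqi.
Sampling line-graph colorings with constant extra colors.
arXiv:2609.27440, 2026.

\bibitem{J}
M.~Jalsenius.
Strong spatial mixing and rapid mixing with five colours for the kagome lattice.
arXiv:math-ph/0701043, 2007.

\bibitem{LYZZ}
P.~Lu, K.~Yang, C.~Zhang and M.~Zhu.
An FPTAS for counting proper four-colorings on cubic graphs.
arXiv:1611.04100, 2016.

\bibitem{PR}
J.~Platnick and D.~Randall.
Efficient algorithms for uniformly sampling four- and five-colorings of grid regions.
arXiv:2611.35288, 2026.

\bibitem{SS}
J.~Salas and A.~D.~Sokal.
Absence of phase transition for antiferromagnetic Potts models via the Dobrushin
uniqueness theorem.
\emph{Journal of Statistical Physics} 86 (1997), 551--579.

\end{thebibliography}

\end{document}
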